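\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\ocalH}{{\overline{\mathcal H}}}
\newcommand{\ocalM}{{\overline{\mathcal M}}}

\newcommand{\op}{\operatorname}
\newcommand{\ind}{\op{ind}}
\newcommand{\src}{\op{src}}
\newcommand{\br}{\op{br}}
\newcommand{\Aut}{\op{Aut}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Complete families of curves solvable by radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete subvariety of $\calM_g$ whose very general point is a
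curve solvable by radicals has dimension at most $\frac32\log_2(2g-2)$. For such
subvarieties this replaces Diaz's bound $g-2$ by a logarithmic one, which
Kodaira's construction attains asymptotically up to the factor $\frac32$. More
generally, the dimension is $O(\log g)$ whenever the curves map to $\PP^1$ with
a monodromy group not involving a given alternating group. We also show that a
cover of a curve of large genus which stays smooth while its $d$ branch points
move and collide freely has degree at least $2^d$. The proofs combine admissible
covers with results on primitive permutation groups.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\CC$, and denote by $\calM_g$ the coarse moduli space of smooth
projective curves of genus $g\ge2$. Diaz \cite{diaz} proved that a complete
subvariety of $\calM_g$ has dimension at most $g-2$. The known examples are far
smaller. Following Kodaira \cite{kodaira}, one passes from a complete family of
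curves to covers branched at moving points. This gains one dimension and
at least doubles the genus, and in this way one obtains a complete
$d$-dimensional subvariety of $\calM_g$ for $g\ge 2^{d+1}$, see
\cite{gdh,zaalthesis}. In positive characteristic Choi \cite{choi} lowered this
to $g\ge3\cdot2^{d-1}$. In characteristic zero, Grushevsky and Salvati Manni
\cite{grsm} showed that the attempt to reach a complete surface in $\calM_6$ by
moving the branch points along the Scorza correspondence fails. The basic
question is thus the following, see \cite{grri} for its current status.

\smallskip
\noindent {\bf Problem.}
{\it How does the maximal dimension of a complete subvariety of $\calM_g$ grow
with $g$? In particular, can covering constructions give more than logarithmic
growth?}

\smallskip
We determine the order of growth for a classical class of curves. A curve $X$ is
called {\it solvable by radicals} if it admits a non-constant map $X\to\PP^1$, of
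any degree, with solvable monodromy group. All curves of genus at most $6$ have
this property, and it is inherited by cyclic covers. By a theorem of Zariski
\cite{zariski}, a very general curve of genus $g\ge7$ does not have it. Still,
such curves fill out loci of dimension linear in $g$, for example the
tetragonal locus.

Our main result, theorem \ref{mainthm}, says that if $Z\subset\calM_g$ is
complete and its very general point is solvable by radicals, then
$$
 \dim Z\le\tfrac32\log_2(2g-2).
$$
Kodaira's construction gives such $Z$ of dimension $\lfloor\log_2g\rfloor-1$, so
the maximal dimension is of order exactly $\log g$. Nothing is assumed about the
way the branch points move. More generally, if $n\ge4$ and the very general curve
in $Z$ has a map to $\PP^1$ whose monodromy group does not have the alternating
group $A_{n+1}$ as a subquotient, we obtain
$$
 \dim Z\le(n-1)\log_n(g-1)+n+1.
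$$
Thus to get faster than logarithmic growth one has to use curves on which
{\it every} rational function involves a large alternating group.

Our second result, theorem \ref{freethm}, puts no restriction on the group. It
concerns the constructions in which all branch points move independently. If a
cover of a curve of sufficiently large genus stays smooth when its $d$ branch
points move and collide in all possible ways, then its degree is at least $2^d$.
So in these constructions each new dimension costs a factor of two, as it does
in Kodaira's.

We do not solve the problem for arbitrary subvarieties of $\calM_g$, and our
bounds do not decide whether $\calM_4$ contains a complete surface. We also do
not know if the factor $\frac32$ can be replaced by~$1$.

\smallskip
The idea of the proof is that in a complete family of dimension $d$ one can force
about $d$ branch points to collide. If the cover is to remain smooth, the
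Riemann--Hurwitz formula bounds the total ramification over these points in terms
of the degree $m$. For a primitive monodromy group with no large alternating
subquotient, each branch point already contributes a fixed fraction of $m$. Hence
each indecomposable factor of the cover adds only boundedly many dimensions.

Degenerations of covers of $\PP^1$ were used by Diaz, and by Looijenga
\cite{looijenga} and Ionel \cite{ionel} in their vanishing theorems for
tautological classes. Our version of this argument gives a short proof of Diaz's
bound along the way, see remark \ref{diazrem}. The use of fixed points of
primitive groups together with the Riemann--Hurwitz formula goes back to Zariski,
and was developed for non-solvable groups in \cite{lisa,guma}.

\section{Hurwitz spaces and admissible covers}
In this section we fix the notation for families of covers and for their limits.

The {\it index} $\ind(a)$ of a permutation $a\in S_m$ is $m$ minus the number of
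cycles of $a$, fixed points included. It is the least number of transpositions
with product $a$, so that $\ind(aa')\le\ind(a)+\ind(a')$. A permutation that moves
$s$ points has index at least $s/2$. For a non-trivial group $G\subset S_m$ we set
$$
 \iota(G):=\min\lbrace\ind(a)\mid a\in G,\ a\ne1\rbrace.
$$

Consider degree $m\ge2$ maps $f:X\to C$ of smooth connected projective curves, of
genera $g\ge2$ and $h\ge0$, together with an ordering $x_1,\dots,x_b$ of the branch
points. By a {\it Hurwitz space} $\calH$ we mean an irreducible component of the
coarse moduli space of such data. There are countably many Hurwitz spaces, and
finitely many with given $g$ and $m$. The monodromy group $G\subset S_m$ is
constant on $\calH$ up to conjugation, and so is the index $\iota_i\ge\iota(G)$ of
the local monodromy at $x_i$. The group $G$ is primitive if and only if $f$ is
not a composition of two maps of degree greater than one.

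The space $\calH$ has a projective compactification $\ocalH$ by admissible covers,
see \cite{hamu,acv}. A point of $\ocalH$ gives a finite map $f_0:X_0\to C_0$ of
degree $m$, where $(C_0,x_1,\dots,x_b)$ is a stable pointed curve of genus $h$, and
$X_0$ is a connected nodal curve of arithmetic genus $g$. The map $f_0$ is \'etale
away from the nodes and the marked points of $C_0$, and its local monodromy at
$x_i$ has index $\iota_i$. The nodes of $X_0$ are exactly the points over the
nodes of $C_0$. At each of them the two branches cover the two branches below,
with the same ramification index. There are morphisms
$$
 \br:\ocalH\to\ocalM_{h,b},\qquad \src:\ocalH\to\ocalM_g,
$$
sending $f_0$ to its pointed target and to the stable model of its source, and
$\br$ is finite.

\begin{df}
An irreducible locally closed subvariety $V\subset\calH$ is called
{\it non-degenerating} if its closure $\overline V\subset\ocalH$ satisfies
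$\src(\overline V)\subset\calM_g$. Equivalently, $\src(V)$ is contained in a
complete subvariety of $\calM_g$.
\end{df}

\section{Collisions of branch points}
In this section we bound the ramification that can come together in a limit of
covers whose source remains smooth.

Let $f_0:X_0\to C_0$ be a point of $\ocalH$ with $\src(f_0)\in\calM_g$. Then $X_0$
has a smooth component $X^*$ of genus $g$, all its other components are rational,
and its dual graph is a tree. The dual graph of $C_0$ is then also a tree, since
a cycle in it would lift to an infinite walk without backtracking in the dual
graph of $X_0$. Let $C^*:=f_0(X^*)$. Every other component of $C_0$ is covered by a
rational curve, and thus $C^*$ is smooth of genus $h$.

Let $r:C_0\to C^*$ be the retraction contracting all the other components. For
$y\in C^*$ we set
$$
 I(y):=\sum_{i:\ r(x_i)=y}\iota_i .
$$

\begin{lm}\label{collision}
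If $h\ge1$, then for every $y\in C^*$ we have
$$
 I(y)=m-\#f_0^{-1}(y)\le m-1.
$$
If $h=0$, then $I(y)+I(y')\le2m-2$ for any two distinct points $y,y'\in C^*$.
\end{lm}
\begin{proof}
Let $m^*\le m$ be the degree of $X^*\to C^*$, and let $R(y)\le m^*-1$ be the degree
of the part of its ramification divisor lying over $y$. We claim that
\begin{equation}\label{RJI}
 R(y)\le m-\#f_0^{-1}(y)\le I(y).
\end{equation}
The middle term is the total ramification over $y$ of all components of $X_0$
covering $C^*$, which gives the first inequality. The second one is an equality
unless $y$ is a node.

Suppose that $y$ is a node. On each component of the tree $r^{-1}(y)$ the product
of the local monodromies is trivial. Hence the index at the node leading towards
$C^*$ is at most the sum of the indices at the other nodes and marked points of
this component. The index at a node is the same on its two branches, so the
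second inequality follows by induction, starting from the ends of the tree.

The Riemann--Hurwitz formula, for a cover in $\calH$ and for $X^*\to C^*$, reads
$$
 \sum_yI(y)=2g-2+m(2-2h),\qquad\sum_yR(y)=2g-2+m^*(2-2h).
$$
The same genus $g$ occurs in both formulas, and therefore
$$
 \sum_{y\in C^*}\big(I(y)-R(y)\big)=(m-m^*)(2-2h).
$$
By (\ref{RJI}) all summands are non-negative. If $h\ge1$, they must all vanish, so
that both inequalities in (\ref{RJI}) are equalities. If $h=0$, we get
$$
 I(y)+I(y')\le2(m^*-1)+2(m-m^*)=2m-2.\qedhere
$$
\end{proof}

\section{Complete families of covers}
We now show that a non-degenerating family of large dimension contains a
collision of many branch points.

\begin{prop}\label{onestep}
Let $V\subset\calH$ be non-degenerating, and write $\iota=\iota(G)$.
\begin{enumerate}
\item If $h\ge2$, then the image $Z'$ of $\overline V$ in $\ocalM_h$ is a complete
subvariety of $\calM_h$, and $(\dim V-\dim Z')\,\iota\le m-1$.
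\item If $h=1$, then $(\dim V+1)\,\iota\le m-1$.
\item If $h=0$, then $(\dim V+2)\,\iota\le2m-2$.
\end{enumerate}
\end{prop}
\begin{proof}
We will use the fact that an irreducible $e$-dimensional subvariety of a product
of curves dominates the product of some $e$ of the factors. This follows by
choosing a transcendence basis of its function field among the functions pulled
back from the factors.

(1) We saw in the previous section that for every point of $\overline V$ the curve
$C_0$ has a smooth component of genus $h$. Thus $Z'\subset\calM_h$. Choose an
irreducible component $F$ of a non-empty fiber of $V\to Z'$, say over $C$. Then
$e:=\dim F\ge\dim V-\dim Z'$. Sending $f_0$ to $(r(x_1),\dots,r(x_b))$ defines a
morphism
$$
 \overline F\to C^b/\Aut(C).
$$
It has finite fibers on $F$, since $\br$ is finite. The preimage in $C^b$ of its
image is therefore closed of dimension $e$, and so surjects onto $C^e$ under some
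coordinate projection. In particular there is a point of $\overline F$ at which $e$
of the points $r(x_i)$ are equal to one point $y$. Lemma \ref{collision} then gives
$e\iota\le I(y)\le m-1$.

(2) Here $b\ge1$, since $g\ge2$. Sending $f_0$ to $(C^*,r(x_1))$ maps the complete
variety $\overline V$ to the affine curve $\calM_{1,1}$, so this elliptic curve is
a constant $(E,0)$. We argue as before with the morphism
$\overline V\to E^{b-1}/\Aut(E,0)$. It yields a point of $\overline V$ at which
$\dim V$ of the points $r(x_2),\dots,r(x_b)$ are equal to $r(x_1)=0$, and lemma
\ref{collision} applies.

(3) Here $b\ge3$. Let $e=\dim V$. Normalizing $x_1,x_2,x_3$ to be $0,1,\infty$, we
view $\br(V)$ inside $(\PP^1)^{b-3}$. We can thus choose $e+3$ of the marked points
in such a way that forgetting the others gives a dominant, and hence surjective,
morphism
$$
 \overline V\to\ocalM_{0,e+3}.
$$
Let $K\in\ocalM_{0,e+3}$ be a chain of $e+1$ rational curves. Every component of $K$
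has exactly three special points, and at least one of them is a marked point.
Take $f_0\in\overline V$ over $K$.

We claim that $r$ maps at least $e+2$ of the chosen points into a two-element
subset $\lbrace y,y'\rbrace\subset C^*$. This is clear if the chosen points have at
most two images. Otherwise $C^*$ survives as a component of $K$, and the images
are its special points. There are then exactly three of them, and one is the image
of a single chosen point. This proves the claim, and lemma \ref{collision} gives
$(e+2)\iota\le I(y)+I(y')\le2m-2$.
\end{proof}

Already the trivial estimate $\iota\ge1$ gives a bound in terms of gonality.

\begin{cor}\label{gonality}
Let $Z\subset\calM_g$ be an irreducible complete subvariety. If the general curve
in $Z$ has a $k$-dimensional family of base point free pencils of degree $m$,
where $k\ge0$, then $\dim Z+k\le2m-4$.
\end{cor}
\begin{proof}
One of the finitely many Hurwitz spaces of degree $m$ covers of $\PP^1$ contains an
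irreducible subvariety of dimension at least $\dim Z+k$ that maps into $Z$. We
apply proposition \ref{onestep}(3) to it.
\end{proof}

\begin{rem}\label{diazrem}
This recovers Diaz's bound $\dim Z\le g-2$. Indeed, let $m$ be the gonality of the
general curve in $Z$. By the existence theorem of Brill--Noether theory
\cite[chapter V]{acgh} we have $2m\le g+3$, and in the case of equality the pencils
of degree $m$ move in a family of dimension at least one. Pencils of minimal degree
have no base points. So the corollary applies with $k=0$ if $2m\le g+2$, and with
$k=1$ if $2m=g+3$.
\end{rem}

\section{Primitive monodromy groups}
In this section we bound $\iota(G)$ from below.

\begin{df}
Let $n\ge4$. A finite group is {\it of type $n$} if $A_{n+1}$ is not a quotient of
any of its subgroups. A curve is {\it of type $n$} if it has a non-constant map to
$\PP^1$ whose monodromy group is of type $n$.
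\end{df}

Solvable groups are of type $4$, and subquotients of groups of type $n$ are of type
$n$. For real $x\ge1$ we write
$$
 \ell_n(x):=(n-1)\log_nx .
$$
This is non-decreasing in $n$, and $\ell_4(x)=\frac32\log_2x$. By concavity,
\begin{equation}\label{concave}
 x-1\le\ell_n(x)\qquad\text{for }1\le x\le n.
\end{equation}

For non-solvable groups we need the following result of Liebeck and Saxl
\cite[theorem 2]{lisa}, which depends on the classification of finite simple
groups. Let $G\subset S_m$ be primitive. Then either every non-trivial element of
$G$ moves at least $m/3$ points, or
\begin{equation}\label{product}
 (A_k)^s\subset G\subset S_k\wr S_s,\qquad k\ge5,\quad s\ge1,
\end{equation}
with $G$ acting on $s$-tuples of $l$-element subsets of $\lbrace1,\dots,k\rbrace$
for some $0<l<k$, so that $m=\binom kl^s$.

\begin{lm}\label{index}
Let $G\subset S_m$, $m\ge2$, be primitive of type $n$. Set $N=4$ if $G$ is solvable,
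and $N=\max(n,6)$ otherwise. Then
$$
 \iota(G)\ge\frac mN\qquad\text{and}\qquad
 t:=\left\lfloor\frac{m-1}{\iota(G)}\right\rfloor\le\ell_n(m).
$$
\end{lm}
\begin{proof}
A solvable primitive group consists of affine transformations of a vector space
over a prime field. A non-trivial affine transformation moves at least half of
the points, so $\iota(G)\ge m/4$. Hence $t\le\min(3,m-1)\le\ell_4(m)$ by
(\ref{concave}).

Suppose next that $G$ is as in (\ref{product}). Then $k\le n$ and $k\le m$. If
$\sigma\in S_k$ sends $i$ to $j\ne i$, it moves every subset containing exactly one
of $i$ and $j$. The proportion of these among all $l$-element subsets is
$$
 \frac{2l(k-l)}{k(k-1)}\ge\frac2k .
$$
Thus a non-trivial element of $(S_k)^s$ moves at least $2m/k$ points. An element
that permutes the $s$ coordinates non-trivially fixes at most $m/k$ points, as in
a fixed tuple one coordinate is determined by another. It follows that
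$\iota(G)\ge m/k$, and $t\le k-1\le\ell_n(k)\le\ell_n(m)$.

In the remaining case $\iota(G)\ge m/6$, and so $t\le5$. If $\iota(G)=1$, the
primitive group $G$ contains a transposition, and thus equals $S_m$. Then
$m\le n$, and we conclude by (\ref{concave}). If $\iota(G)\ge2$, then $m\ge2t+1$, and
one checks that $t\le\frac32\log_2(2t+1)$ for $t=1,\dots,5$.
\end{proof}

\section{Curves solvable by radicals}
We can now prove the logarithmic bound, by splitting off one indecomposable
cover at a time. Its first part does not use the classification of finite simple
groups.

\begin{thm}\label{mainthm}
Let $Z\subset\calM_g$, $g\ge2$, be an irreducible complete subvariety.
\begin{enumerate}
\item If the very general curve in $Z$ is solvable by radicals, then
$$
 \dim Z\le\tfrac32\log_2(2g-2).
$$
\item If the very general curve in $Z$ is of type $n$, then
$$
 \dim Z\le(n-1)\log_n(g-1)+n+1.
$$
\end{enumerate}
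\end{thm}
\begin{proof}
We treat both parts at once. In the first case we call a group {\it allowed} if it
is solvable, and set $n=N=4$. In the second case we call it allowed if it is of
type $n$, and set $N=\max(n,6)$. A curve is allowed if it has a map to $\PP^1$ with
allowed monodromy group. All curves of genus at most one are allowed. For
$h\ge2$ the allowed curves form a countable union of constructible subsets of
$\calM_h$, namely of images of Hurwitz spaces.

Let $X\in Z$ be allowed. We factor the corresponding map as $X\to C\to\PP^1$, with
$X\to C$ indecomposable of degree at least two. The monodromy groups of the two
factors are subquotients of that of the composition. So $C$ is allowed, and
$X\to C$ has an allowed primitive monodromy group. The covers with these two
properties and with source in $Z$ form countably many irreducible locally closed
subvarieties of Hurwitz spaces. Their images contain the very general point of
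$Z$, and so one of them, $V$, dominates $Z$. Since $Z$ is complete, $V$ is
non-degenerating. Let $m$ be the degree of the covers in $V$, and $h$ the genus of
their targets.

If $h\le1$, proposition \ref{onestep} and lemma \ref{index} give $\dim V+2<2N$, so
that
\begin{equation}\label{bottom}
 \dim Z\le2N-3.
\end{equation}
If $h\ge2$, they give a complete subvariety $Z'\subset\calM_h$, whose general point
is allowed, with $\dim Z\le\dim Z'+\ell_n(m)$. By the Riemann--Hurwitz formula
$g-1\ge m(h-1)$. Hence $h<g$, and
\begin{equation}\label{step}
 \dim Z-\ell_n(g-1)\le\dim Z'-\ell_n(h-1).
\end{equation}
In this case we repeat the argument with $Z'$ in place of $Z$.

Since the genus drops, we eventually reach a complete subvariety
$Z_0\subset\calM_{g_0}$, $g_0\ge2$, that satisfies (\ref{bottom}). By remark
\ref{diazrem} we also have $\dim Z_0\le g_0-2$. Setting $x=g_0-1$, we obtain from
(\ref{step})
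$$
 \dim Z-\ell_n(g-1)\le\min(x-1,\,2N-3)-\ell_n(x).
$$
As a function of $x$, the right-hand side vanishes at $1$, is convex on
$[1,2N-2]$, and decreases afterwards. It is thus at most
$$
 \max\big(0,\ 2N-3-\ell_n(2N-2)\big).
$$
In the first case this is $5-\frac32\log_26<\frac32$, which proves (1). In the
second case it is at most $n-2$ for $n\ge6$, and at most $9-\frac32\log_210<5$ for
$n=4,5$. This proves (2).
\end{proof}

The order of growth in the theorem is optimal. This is shown by the known
construction of \cite{gdh,zaalthesis}, which we recall in order to see that the
curves are solvable by radicals. We keep the branch points apart by placing them
in distinct fibers of a map, as is also done in \cite{cgo}.

\begin{prop}\label{lower}
For $g\ge2^{d+1}$ there is a complete $d$-dimensional subvariety of $\calM_g$ all
of whose points are solvable by radicals.
\end{prop}
\begin{proof}
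Fix an elliptic curve $E$. By induction on $d$ we construct a smooth family
$\mathcal X\to B$ of genus $g$ curves over an irreducible projective variety of
dimension $d$, with $B\to\calM_g$ finite, and a morphism $u:\mathcal X\to E$ which on
every fiber is a composition of double covers. For $d=0$ we take a double cover of
$E$ of genus $g$.

For $d\ge1$ we start from such a family of dimension $d-1$ and genus $2^d$. Let
$k=g-2^{d+1}+1\ge1$, and choose distinct points $a_1,\dots,a_{2k}\in E$. The variety
$$
 \lbrace(t,e,x_1,\dots,x_{2k})\mid t\in B,\ e\in E,\ x_i\in\mathcal X_t,\
 u(x_i)=e+a_i\rbrace
$$
is finite and surjective over $B\times E$, and on it the $x_i$ are everywhere
distinct. Over a finite cover of a $d$-dimensional component the line bundle
$\mathcal O(\sum x_i)$ has a square root. This gives a family of double covers
branched at the $x_i$, which are smooth of genus $2^{d+1}-1+k=g$. Its map to
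$\calM_g$ is finite, because a curve of genus $g$ has only finitely many
involutions.
\end{proof}

\section{Freely moving branch points}
In this section the monodromy group is arbitrary, but all branch points move
independently. For a cover $f:X\to C$ with $d$ branch points, let
$V_f\subset\calH$ consist of all covers of the same curve $C$ that are obtained
from $f$ by moving the branch points along paths in the configuration space. It is
the image of a connected finite \'etale cover of the configuration space, and so is
irreducible of dimension $d$. If $V_f$ is non-degenerating and $C$ has genus at
least two, proposition \ref{onestep} gives $d\le m-1$. We will improve this to
$d\le\log_2m$ when the genus of $C$ is large.

To permutations $a_1,\dots,a_d$ of a finite set $\Omega$ we associate a bipartite
graph. Its vertices are the points of $\Omega$ and the pairs $(i,c)$, where $c$ is a
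cycle of $a_i$, and $(i,c)$ is joined to the points of $c$. We call
$(a_1,\dots,a_d)$ a {\it forest} on $\Omega$ if this graph has no cycles. The graph
is homotopy equivalent to the branched cover of a disc with local monodromies
$a_1,\dots,a_d$, so the condition means that this cover is a union of discs. By the
Riemann--Hurwitz formula, a surface with boundary that has a disc as a branched
cover is a disc. Hence a forest on $\Omega$ induces a forest on every invariant
subset, and on every equivariant quotient, of $\Omega$.

\begin{lm}\label{forest}
Let $G\subset S_m$ be transitive, and let $a_1,\dots,a_d\in G$ be non-trivial.
Suppose that $(g_1a_1g_1^{-1},\dots,g_da_dg_d^{-1})$ is a forest for all
$g_1,\dots,g_d\in G$. Then $m\ge2^d$.
\end{lm}
\begin{proof}
After conjugating, we may assume that every $a_i$ moves the point $1$. Let $L$ be
the group generated by the $a_i$, and $O$ the $L$-orbit of $1$. The component of the
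cover corresponding to $O$ is a disc, so its boundary is connected. Thus $L$
contains an element acting on $O$ as a single cycle. Choose a maximal chain
$$
 O=O_0\to O_1\to\dots\to O_s=\lbrace pt\rbrace
$$
of $L$-equivariant surjections that are not bijections. Then $2^s\le\#O\le m$, and
it suffices to prove $d\le s$.

Say that $a_i$ {\it ramifies at level $j$} if two distinct points in one fiber of
$O_{j-1}\to O_j$ lie in the same cycle of $a_i$. Each $a_i$ acts non-trivially on
$O$, and so ramifies at some level. We claim that if $a_i$ ramifies at level $j$,
then {\it any} two distinct points $v,w$ of any fiber $\Phi$ of $O_{j-1}\to O_j$ lie
in one cycle of some $L$-conjugate of $a_i$.

Let $P$ be the group of permutations of $\Phi$ induced by its stabilizer in $L$. It
is primitive by the maximality of the chain, and it contains a full cycle. By the
theorems of Burnside and Schur \cite[theorems 11.7 and 25.3]{wielandt}, such a group
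either is doubly transitive, or is a group of affine transformations of
$\Phi\cong\FF_p$ containing all translations. By assumption some power $a$ of an
$L$-conjugate of $a_i$ preserves $\Phi$ and acts non-trivially on it. If $P$ is
doubly transitive, a conjugate of $a$ sends $v$ to $w$. If $a$ is a translation of
$\FF_p$, it is transitive on $\Phi$. In the remaining case $a(x)=\zeta x+c$ with
$\zeta\ne1$. We then solve $a(x)-x=w-v$ for $x$, and conjugate $a$ by the
translation taking $x$ to $v$. This proves the claim.

Suppose that $a_i$ and $a_{i'}$, with $i\ne i'$, ramify at the same level $j$. By the
claim, suitable conjugates of them both have a cycle containing the same two points
of $O_{j-1}$. The graph of the conjugated tuple on $O_{j-1}$ then has a cycle of
length four, which is a contradiction. Hence $d\le s$.
\end{proof}

\begin{thm}\label{freethm}
Let $f:X\to C$ be a cover of degree $m\ge2$ with $d$ branch points, where $C$ has
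genus at least $2(m!)^2$. If $V_f$ is non-degenerating, then $m\ge2^d$.
\end{thm}
\begin{proof}
We may assume $2\le d\le m-1$. Fix a base point $o\in C$ which is not a branch
point. Any system of simple arcs from $o$ to $x_1,\dots,x_d$, disjoint away from
$o$, defines local monodromies $a_1,\dots,a_d\in G$. We first show that they form a
forest.

A regular neighborhood of the arcs is a disc $D$. Shrinking $D$ to a point $y$
gives a family of covers in $V_f$. It converges to an admissible cover in which all
marked points retract to $y$, and the monodromy at $y$ is that along $\partial D$.
By lemma \ref{collision} the number of components of $f^{-1}(\partial D)$ is equal
to $m-\sum\ind(a_i)$, which is the Euler characteristic of $f^{-1}(D)$. A connected
surface with non-empty boundary has Euler characteristic at most the number of its
boundary components, with equality only for a disc. So $f^{-1}(D)$ is a union of
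discs, as claimed.

By lemma \ref{forest} it remains to show that, by changing the arcs, we can
conjugate the $a_i$ independently by arbitrary elements of $G$. We first find
handles along which the cover is trivial, by a pigeonhole argument as in
\cite[section 6]{duth}.

Write $C$ as the union of a planar surface containing $o,x_1,\dots,x_d$ and of
$\#G+d$ disjoint subsurfaces, which we call blocks, each with one boundary
component and of genus at least $\#G$. The group $G$ is generated by the monodromy
of the planar part and of at most $\#G$ of the blocks, so $d$ blocks are not
needed. In each of these, cut along $\#G$ disjoint simple closed curves that are
independent in homology. Let $\alpha_1,\dots,\alpha_{\#G}$ be consecutive standard
loops around one of the two holes created by each cut. Two of the products
$\alpha_1\cdots\alpha_j$, $0\le j\le\#G$, have the same monodromy. Thus some
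$\alpha_{j'+1}\cdots\alpha_j$ with $j'<j$ has trivial monodromy, and it is
represented by a non-separating simple closed curve in the block. We obtain in
this way $d$ disjoint curves $\delta_1,\dots,\delta_d$.

Now cut $C$ along the $\delta_i$ only, and cap the resulting holes with discs
$E_i,E_i'$. This gives a connected closed surface $\widehat C$. The cover extends
without branching over the caps, and its monodromy group over $\widehat C$ is still
$G$. In $\widehat C$ choose simple arcs from $o$ to $E_i$ and from $E_i'$ to $x_i$,
disjoint away from $o$ and meeting the caps only at their ends. We choose the
ends so that the arcs glue to a system of arcs in $C$.

Fix $i$, and push the cap $E_i$ once around a loop in $\widehat C$ that avoids $o$,
the branch points and the other caps. The resulting homeomorphism is the identity
on all caps, so it carries our system of arcs in $C$ to another one. In
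$\widehat C\setminus\lbrace x_1,\dots,x_d\rbrace$ it changes the homotopy class of
the arc from $o$ to $E_i$ by the given loop, and it preserves the homotopy classes
of all the other arcs. Hence it conjugates $a_i$ by the monodromy of the loop,
which is an arbitrary element of $G$, and does not change $a_j$ for $j\ne i$. Doing
this for $i=1,\dots,d$ in turn finishes the proof.
\end{proof}

\begin{rem}
The bound is sharp up to a factor of two. Let $X_0\to C$ be a connected \'etale
double cover. Inductively, let $X_i\to X_{i-1}$ be a double cover branched at two
points that lie over $x_i$ and have different images in $X_0$. These two points stay
distinct for all positions of $x_1,\dots,x_d$, coincident or not. So every $X_i$
stays smooth, and $f:X_d\to C$ is a cover of degree $2^{d+1}$ for which $V_f$ is
non-degenerating.
\end{rem}

\end{document}
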